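\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Spherical Gr\"unbaum Inequality for Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A55, 52A40}
\keywords{Spherically convex body, centroid, Gr\"unbaum inequality, sections, localization}

\begin{document}

\begin{abstract}
Let $K$ be a convex body on $\S^{n-1}$, $n\ge3$, with centroid $\theta$. We show that, for $1\le k\le n-1$, every $(k+1)$-dimensional subspace $E\ni\theta$ and every unit vector $u\in E\cap\theta^\perp$,
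$$\frac{\sigma_k(K\cap E\cap u^+)}{\sigma_k(K\cap E)}\ge\Big(\frac kn\Big)^k+\kappa_n(\diam K)^2,$$
where $\sigma_k$ is the $k$-dimensional spherical measure and $\kappa_n>0$. The constant $(k/n)^k$ and the exponent $2$ are optimal for all $k$ and $n$. The case $k=n-1$ strengthens the spherical Gr\"unbaum inequality of Myroshnychenko, Ryabogin, Tatarko and Yaskin. In that case we also find the exact second term of the best bound for bodies of small volume.
\end{abstract}

\maketitle

\section{Introduction}

For a unit vector $u$, write $u^+=\{x:\langle x,u\rangle\ge0\}$. Suppose that a convex body $L\subset\R^d$ has its centroid at the origin. If $H$ is a $k$-dimensional subspace and $u\in H$, then
\begin{equation}\label{MSZ}
\frac{\vol_k(L\cap H\cap u^+)}{\vol_k(L\cap H)}\ge\Big(\frac{k}{d+1}\Big)^k .
\end{equation}
This sharp bound is due to Minkowski and Radon \cite[p.~58]{BF} for $k=1$, to Gr\"unbaum \cite{G} for $k=d$, and to Myroshnychenko, Stephen and Zhang \cite{MSZ} in general.

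We study the same question on the unit sphere $\S^{n-1}\subset\R^n$. A subset $K$ of an open hemisphere is a convex body if the sector $\mathcal C=\{t\xi:0\le t\le1,\ \xi\in K\}$ is a convex body in $\R^n$. The centroid of $K$ is the unit vector pointing to the centroid of $\mathcal C$. We denote by $\sigma_k$ the $k$-dimensional spherical measure, put $\sigma=\sigma_{n-1}$, and write $\diam K$ for the geodesic diameter. Myroshnychenko, Ryabogin, Tatarko and Yaskin \cite{MRTY} recently proved that
\begin{equation}\label{MRTY}
\sigma(K\cap u^+)\ge\Big(1-\frac1n\Big)^{n-1}\sigma(K)
\end{equation}
whenever $u$ is orthogonal to the centroid of $K$. We extend this to sections of every dimension and add a remainder of the optimal order.

\begin{theorem}\label{Main}
For every $n\ge3$ there is $\kappa_n>0$ with the following property. Let $K$ be a convex body on $\S^{n-1}$ with centroid $\theta$, let $1\le k\le n-1$, and let $E$ be a $(k+1)$-dimensional linear subspace containing $\theta$. Then, for every unit vector $u\in E\cap\theta^\perp$,
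$$\frac{\sigma_k(K\cap E\cap u^+)}{\sigma_k(K\cap E)}\ge\Big(\frac kn\Big)^k+\kappa_n(\diam K)^2 .$$
For each $k$ and $n$, the constant $(k/n)^k$ cannot be increased and the exponent $2$ cannot be decreased.
\end{theorem}

The case $k=1$ is a spherical Minkowski--Radon theorem: the centroid divides each chord through it into two arcs, both longer than $1/n$ of the chord. The case $k=n-1$ shows that \eqref{MRTY} is always strict and that only small bodies can be nearly extremal. For bodies of small volume we determine the gain over \eqref{MRTY} asymptotically. Below, $B_2^j$ is the Euclidean unit ball in $\R^j$.

\begin{theorem}\label{Asymp}
Let $n\ge3$, and let $\mathcal G_n(V)$ be the infimum of $\sigma(K\cap u^+)/\sigma(K)$ over convex bodies $K\subset\S^{n-1}$ with $\sigma(K)=V$ and unit vectors $u$ orthogonal to the centroid of $K$. Then, as $V\to0$,
$$\mathcal G_n(V)=\Big(1-\frac1n\Big)^{n-1}\Big(1+\big(\gamma_n+o(1)\big)V^{\frac2{n-1}}\Big),$$
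where
$$\gamma_n=\frac{(n-1)^2(n-2)}{2n(n+1)(n+2)}\left(\frac{(n-1)^2}{n^{n-2}\,\vol_{n-2}(B_2^{n-2})^2}\right)^{\frac1{n-1}}.$$
\end{theorem}

The constant $\kappa_n$ comes from a compactness argument and is not explicit, and we do not determine $\mathcal G_n(V)$ for fixed $V$.

For $k<n-1$, the best earlier bound known to us comes from applying \eqref{MSZ} to the sector $\mathcal C$, as is done in \cite{MRTY} for $k=1$. It gives the smaller constant $\big(\frac{k+1}{n+1}\big)^{k+1}$. Partial results towards \eqref{MRTY} on $\S^2$ appear in \cite{BHLL}. Euclidean sections were also studied in \cite{FMY}, \cite{MNRY}, and other spaces and measures in \cite{BOS}, \cite{FLLMT}. Stephen and Zhang \cite{SZ} proved \eqref{MSZ} with projections in place of sections. That version fails on the sphere, with any positive constant; see Remark~\ref{Proj}.

Our proof does not use \eqref{MRTY}. Like the bisection argument of \cite{MRTY}, it rests on localization \cite{GM}, \cite{LS}. We adapt the extreme point method of Fradelizi and Gu\'edon \cite{FG1}, \cite{FG2}, including their way of splitting a density, to homogeneous measures and to functionals defined by a section. The use of a concave root of the tail function in Step~1 follows \cite{MSZ} and \cite{FLLMT}.

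\section{Preliminaries}

Throughout, $\kappa$ stands for positive constants that depend only on $n$ and may change from line to line. We fix $k$, $E$ and $u$, and set
$$m=n-1-k,\qquad c=(k/n)^k,\qquad Z=E\cap u^\perp,\qquad X=Z^\perp .$$
Then $c\le4/9$, $\dim Z=k$ and $\dim X=m+1$. Let $\Pi$ be the orthogonal projection onto $X$, and let $t_+=\max(t,0)$.

The gnomonic projection at $\theta$ sends $\xi$ to $x=\xi/\langle\xi,\theta\rangle-\theta\in\theta^\perp$, for $\langle\xi,\theta\rangle>0$. It preserves convexity. If $\theta\in E$, it carries $\sigma_k$ on $\S^{n-1}\cap E$ to $(1+|x|^2)^{-\frac{k+1}2}dx$. A body with image $\tilde K$ has centroid $\theta$ if and only if
\begin{equation}\label{gnom}
\int_{\tilde K}x\,(1+|x|^2)^{-\frac{n+1}2}\,dx=0;
\end{equation}
see \cite[\textsection 2]{BHPS}.

For $k=d$, equality holds in \eqref{MSZ} exactly when $L$ is a cone with apex in $u^+$ and base parallel to $u^\perp$; see, for example, \cite{FLLMT}. If $L\subset\R^n$ is a convex body with centroid at the origin and $L|E^\perp$ is its orthogonal projection onto $E^\perp$, the inequalities of Spingarn \cite{Sp} and of Rogers and Shephard \cite{RS} state that
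\begin{equation}\label{SRS}
\vol_n(L)\le\vol_m(L|E^\perp)\,\vol_{k+1}(L\cap E)\le\binom nm\vol_n(L).
\end{equation}
Here $\vol_0$ of a point is $1$.

A finite Borel measure $\mu$ is $1/n$-concave if
$$\mu\big((1-t)A+tA'\big)^{1/n}\ge(1-t)\mu(A)^{1/n}+t\mu(A')^{1/n}$$
for $0<t<1$ and compact sets $A,A'$ of positive measure. We use the following results of Borell \cite{Bo1}, \cite{Bo2}. This class is closed under linear images and weak limits. A non-zero $\mu$ belongs to it if and only if its support is a convex set of dimension $j\le n$, on whose relative interior $\mu$ has a density proportional to $g^{n-j}$, with $g$ positive and concave. We write $|\mu|$ for the total mass.

Call a non-zero $1/n$-concave measure $\mu$ on $B_2^n$ \emph{conical} if, in polar coordinates, it is the product of $t^{n-1}dt$ on $[0,1]$ and a measure on $\S^{n-1}$ whose support $K_\mu$ lies in an open hemisphere. Its support is then $C\cap B_2^n$, where $C$ is a closed convex cone containing no line, and $g$ can be taken $1$-homogeneous. Let $F$ be the span of $C$. The barycenter $z$ of $\mu$ lies in the relative interior of the support, so $z\ne0$.

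Call a conical measure \emph{balanced} if $z\in Z$ and $\Pi(F)=X$. In this case $\dim F\ge m+2$. A balanced measure is \emph{elementary} if $\dim F=m+2$ and its density is proportional to $g^{k-1}$ with $g$ \emph{linear}. For $k=1$, we take as $g$ any linear function positive on $C\setminus\{0\}$.

Let $\mu$ be balanced. Its image under $\Pi$ is supported on a convex body in $X$ and has a density $f_\mu$ such that $f_\mu^{1/k}$ is concave in the interior of that body. Put $f_\mu=0$ elsewhere. Let $L_\mu$ be the closure of
$$\{x+y:\ x\in X,\ y\in Z,\ \vol_k(B_2^k)|y|^k<f_\mu(x)\}.$$
This is a convex body of volume $|\mu|$ with centroid at the origin. Define
$$S(\mu)=\int_\R f_\mu(tu)\,dt,\qquad S^+(\mu)=\int_0^\infty f_\mu(tu)\,dt,\qquad r(\mu)=\frac{S^+(\mu)}{S(\mu)} .$$
Thus $f_\mu(0)$, $S(\mu)$ and $S^+(\mu)$ are the volumes of $L_\mu\cap Z$, $L_\mu\cap E$ and $L_\mu\cap E\cap u^+$. The Minkowski--Radon inequality gives $-L_\mu\subset nL_\mu$, and hence, by concavity,
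\begin{equation}\label{fbound}
f_\mu\le(n+1)^kf_\mu(0).
\end{equation}
Let $p(\mu)$ be the $m$-dimensional volume of the projection of the support of $\mu$ onto $E^\perp$. Applying \eqref{SRS} to $L_\mu$, we get
\begin{equation}\label{compare}
|\mu|\le p(\mu)S(\mu)\le\binom nm|\mu| .
\end{equation}

For $K$ as in Theorem~\ref{Main}, Lebesgue measure on the sector $\mathcal C$ is a balanced measure $\mu_K$, and $r(\mu_K)$ is the ratio that we have to estimate.

\section{Proof of Theorem \ref{Main}}

The argument has seven steps, which we summarize first.

{\bf Step 1.} On an arc, we compare a quantile of the weight $g^{k-1}$ with the centroid of the weight $g^{k-1}\sin^ms$, where $s$ is the distance from an endpoint.

{\bf Step 2.} We show that the cotangent of this quantile is a convex function of the two parameters that describe the arc and the weight.

{\bf Step 3.} Averaging over the arcs that issue from one point, we prove the inequality, with the remainder, for elementary measures.

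{\bf Step 4.} We prove a localization lemma that transfers inequalities from elementary measures to balanced ones.

{\bf Step 5.} One application of the lemma gives $r(\mu)\ge c$ for all balanced $\mu$.

{\bf Step 6.} A second application, followed by a compactness argument, gives the remainder.

{\bf Step 7.} Small regular simplices show that the result is optimal.

\bigskip

{\bf Step 1.} Let $0<R<\pi$, and let $G(s)=a\sin s+b\cos s$ be positive on $(0,R)$. Let $f$ be the probability density proportional to $G^{k-1}$ on $(0,R)$ and equal to zero elsewhere. Since $G$ is concave on $(0,R)$, the function $f$ is unimodal and $f\le k/R$. Define $s_0$ by $\int_{s_0}^Rf=c$.

\begin{lemma}\label{OneD}
In this notation,
$$I:=\int_0^R\sin(s_0-s)\sin^ms\,f(s)\,ds\ge\kappa R^{m+3}.$$
\end{lemma}

\begin{proof}
The bound $f\le k/R$ gives $s_0\le(1-c/k)\pi$ and
\begin{equation}\label{tail}
\int_{s_0}^R(s-s_0)^{m+3}f(s)\,ds\ge\frac c2\Big(\frac{cR}{2k}\Big)^{m+3}.
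\end{equation}
The measure $f\,ds$ is $1/k$-concave, so $\Phi(s)=(\int_s^Rf)^{1/k}$ is concave on $[0,R]$. It decreases from $1$ to $0$, and $\Phi(s_0)=k/n$. As $n=k+m+1$,
\begin{equation}\label{beta}
\int_0^R\Big(\Phi-\frac kn\Big)(1-\Phi)^mf\,ds=k\int_0^1\Big(t-\frac kn\Big)(1-t)^mt^{k-1}dt=0 .
\end{equation}
On $[0,\pi)$, the function $\sinc t=(\sin t)/t$ is decreasing, log-concave and at most $1-t^2/12$.

\emph{Case 1: $m\ge1$.} By the concavity of $\Phi$, the function
$$\frac{s_0-s}{\Phi(s)-\Phi(s_0)}\Big(\frac{s}{1-\Phi(s)}\Big)^m$$
is non-increasing. The first integrand in \eqref{beta} is positive before $s_0$ and negative after it. Multiplying it by this function, we obtain
\begin{equation}\label{flat}
\int_0^R(s_0-s)s^mf(s)\,ds\ge0 .
\end{equation}
Put $N(s)=\sinc(s_0-s)\sinc^m s$. For $s\le s_0$, log-concavity gives $\sinc(s_0-s)\sinc s\ge\sinc s_0$, and so $N(s)\ge N(s_0)$. For $s\ge s_0$ we have $N(s)\le N(s_0)(1-(s-s_0)^2/12)$. Hence, by \eqref{flat},
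$$I\ge\int_0^R(s_0-s)s^m\big(N(s)-N(s_0)\big)f\,ds\ge\frac{N(s_0)}{12}\int_{s_0}^R(s-s_0)^{m+3}f\,ds .$$
Since $N(s_0)\ge\kappa$, the claim follows from \eqref{tail}.

In the remaining cases $m=0$, so $k=n-1\ge2$. Define $\lambda$ by
$$G(s_0-t)=G(s_0)(\cos t+\lambda\sin t).$$

\emph{Case 2: $m=0$ and $s_0\le\pi/2$.} Let $\Psi(t)=\Phi(s_0-t)/\Phi(s_0)$ for $s_0-R\le t\le s_0$, and let $\beta=\Psi'(0)>0$. Then $\Psi\le1+1/k$ and
\begin{equation}\label{Psi}
\Psi(t)^k=1+k\beta\int_0^t(\cos v+\lambda\sin v)^{k-1}dv .
\end{equation}
Suppose for the moment that $\lambda>0$, and write $\lambda=\cot\phi$ with $0<\phi<\pi/2$. Positivity of $G$ gives $R-s_0\le\phi$. Taking $t=s_0-R$ in \eqref{Psi}, we find
$$\frac{\sin^{k-1}\phi}{k\beta}\le\int_0^\phi\sin^{k-1}v\,dv\le\frac{\sin^k\phi}{1+(k-1)\cos\phi}.$$
The last inequality holds because the right side minus the left side vanishes at $\phi=0$ and has derivative
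$$\frac{(k-2)(1-\cos\phi)\sin^{k-1}\phi}{(1+(k-1)\cos\phi)^2}\ge0 .$$
Thus $k\beta\ge\sqrt{1+\lambda^2}+(k-1)\lambda$, which implies $\beta^2\ge\lambda^2+k^{-2}$.

Consequently, for either sign of $\lambda$, we have $\lambda\le\beta\cos t$ on the initial subinterval of $[0,s_0]$ where $\beta\sin t\le1/k$. On that subinterval,
$$(\cos t+\lambda\sin t)^{k-1}\le(1+\beta\sin t)^{k-1}\cos t,$$
and \eqref{Psi} yields $\Psi(t)\le1+\beta\sin t$. This bound also holds on the rest of $[0,s_0]$, because $\Psi\le1+1/k$. For $t<0$, concavity gives
$$\Psi(t)\le1+\beta t\le1+\beta\sin t-\beta|t|^3/12 .$$
Integrate these bounds against $f(s_0-t)\,dt$. The integral of $\Psi-1$ is zero by \eqref{beta}, so $I\ge\frac1{12}\int_{s_0}^R(s-s_0)^3f\,ds$, and \eqref{tail} applies.

\emph{Case 3: $m=0$ and $s_0>\pi/2$.} Here $\lambda=G(s_0-\pi/2)/G(s_0)>0$ and $R-s_0<s_0$. Therefore $\Delta(t)=f(s_0-t)-f(s_0+t)$ satisfies $0\le\Delta\le k$ on $(0,s_0)$, and $\int_0^{s_0}\Delta=1-2c\ge1/9$. It follows that $I=\int_0^{s_0}\Delta(t)\sin t\,dt\ge\kappa$.
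\end{proof}

{\bf Step 2.} Fix $b\ge0$. On the half-plane $\mathcal D=\{(a,\tau):a+b\tau>0\}$, let
$$P(a,\tau)=\int_\tau^\infty(a+bt)^{k-1}(1+t^2)^{-\frac{k+1}2}dt,$$
and define $Q(a,h)>h$ by $P(a,Q(a,h))=(1-c)P(a,h)$. The function $Q$ is continuous and increases with $h$. If $b>0$, the same formula extends it continuously to the closure of $\mathcal D$. Substituting the cotangent for $t$ gives $P(a,\cot s)=\int_0^sG^{k-1}$. Hence, in the notation of Step~1,
\begin{equation}\label{Qs0}
Q(a,\cot R)=\cot s_0 .
\end{equation}

\begin{lemma}\label{Convex}
The function $Q$ is jointly convex.
\end{lemma}

\begin{proof}
We first show that the smooth positive function $H=-P/\partial_\tau P$ is convex on $\mathcal D$. Let $\tau=\cot s$ with $0<s<\pi$. We have $-\partial_\tau P=G(s)^{k-1}\sin^2s$ and
$$G(vs)\sin s=G(s)\sin(vs)+b\sin((1-v)s).$$
Therefore $H=Y/\sin s$, where
$$Y=\frac s{\sin s}\int_0^1\left(\frac{\sin(vs)}{\sin s}+\frac{\sin((1-v)s)}{\sin s}\cdot\frac b{(a+b\tau)\sin s}\right)^{k-1}dv .$$
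Restrict to a line $a=a_0+a_1\tau$, and regard $Y$ as a function of $s$. The function $(a+b\tau)\sin s=a_0\sin s+(a_1+b)\cos s$ is positive, hence concave, so its reciprocal is log-convex. The functions $s/\sin s$ and $\sin(vs)/\sin s$, $0<v<1$, are log-convex too: their logarithms have second derivatives
$$\frac1{\sin^2s}-\frac1{s^2}\ge0\qquad\text{and}\qquad\frac1{\sin^2s}-\frac{v^2}{\sin^2(vs)}\ge0 .$$
Sums and products preserve log-convexity, so $Y$ is convex. Along the line,
$$\frac{d^2H}{d\tau^2}=\big(Y''(s)+Y(s)\big)\sin^3s\ge0 .$$
These lines account for all directions but one, so the Hessian of $H$ is positive semidefinite.

Now take $(a_i,h_i)\in\mathcal D$, $i=1,2$, and define $\tau_i(t)$ for $t\ge0$ by $P(a_i,\tau_i(t))=e^{-t}P(a_i,h_i)$. Then $\tau_i'=H(a_i,\tau_i)$. Denote by $a$, $h$ and $\tau(t)$ the averages over $i=1,2$. Convexity of $H$ gives $\tau'\ge H(a,\tau)$, that is, $\frac d{dt}\log P(a,\tau(t))\le-1$. Thus $P(a,\tau(t))\le e^{-t}P(a,h)$. When $e^{-t}=1-c$, this says that
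$$\tfrac12Q(a_1,h_1)+\tfrac12Q(a_2,h_2)\ge Q(a,h).\qedhere$$
\end{proof}

{\bf Step 3.} We prove that every elementary measure satisfies
\begin{equation}\label{elem}
r(\mu)\ge c+\kappa(\diam K_\mu)^2 .
\end{equation}
We work inside the $(m+2)$-dimensional space $F$. Since $F\cap Z=\R z$ and $\dim(F\cap E)=2$, the set $K_\mu\cap E$ is a chord of $K_\mu$ that crosses $u^\perp$ at $z/|z|$. Up to a constant factor, $f_\mu$ is obtained by integrating $g^{k-1}$ over the chords of $C\cap B_2^n$ parallel to $z$. By homogeneity, $r(\mu)$ is therefore the proportion of $\int_{K_\mu\cap E}g^{k-1}d\sigma_1$ that comes from $u^+$.

Let $q$ be the endpoint of $K_\mu\cap E$ with $\langle q,u\rangle<0$, and put $b=g(q)\ge0$. Let $\Omega$ be the orthogonal projection of the interior of $C$ onto $F\cap q^\perp$. It is an open convex cone, and $0\notin\Omega$. For $\omega\in\Omega$,
$$\{\tau:\omega+\tau q\in C\}=[h(\omega),\infty),$$
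where $h$ is finite and convex. We have $g(\omega)+b\tau>0$ for $\tau>h(\omega)$. By Step~2, the function $Q^*(\omega)=Q(g(\omega),h(\omega))$ is well defined and convex on $\Omega$.

Write the points of $K_\mu$ as $\xi=\omega\sin s+q\cos s$. Up to a null set, $\omega$ ranges over the unit vectors of $\Omega$ and $0<s<R$, where $\cot R=h(\omega)$. The volume element is $\sin^ms\,ds\,d\omega$, and $g(\xi)=g(\omega)\sin s+b\cos s$. (If $m=0$, there is only one $\omega$.) For each $\omega$, divide the inequality of Lemma~\ref{OneD} by $\sin s_0\le R$. By \eqref{Qs0}, for some $\kappa_0=\kappa_0(n)\in(0,1]$,
\begin{equation}\label{ray}
\int_0^R\big(\cos s-Q^*(\omega)\sin s\big)\sin^ms\,f\,ds\ge\kappa_0\int_0^R\sin^{m+2}s\,f\,ds .
\end{equation}
Let $\E$ denote the mean over $K_\mu$ with weight $g^{k-1}$, and set
$$\alpha=\E\sin s,\qquad\bar\omega=\alpha^{-1}\E(\omega\sin s),\qquad\bar\tau=\alpha^{-1}\E\cos s .$$
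Then $\bar\omega\in\Omega$, $0<|\bar\omega|\le1$, and $\bar\omega+\bar\tau q$ is a positive multiple of $z$. Averaging \eqref{ray} and applying Jensen's inequality to $Q^*$, we obtain
\begin{equation}\label{Jensen}
\bar\tau\ge Q^*(\bar\omega)+\kappa_0\alpha .
\end{equation}
Moreover, $\bar\tau\ge0$. Indeed, if $x\in C$ and $\langle x,q\rangle<0$, then reflection in $q^\perp$ adds a positive multiple of $q$ to $x$, so it keeps $x$ in $C$ and does not decrease $g$.

The vector $\bar\omega$ need not have length one, and we check next that this works in our favor. Let $W(\tau)=g(\bar\omega+\tau q)^{k-1}$ for $\tau>h(\bar\omega)$, and $W(\tau)=0$ otherwise. This function is non-decreasing. For $0<\rho\le1$, let $\nu_\rho$ be the probability measure proportional to
$$W(\tau)(\rho^2+\tau^2)^{-\frac{k+1}2}d\tau .$$
Parametrizing $K_\mu\cap E$ by the directions of $\bar\omega+\tau q$, we see that $r(\mu)=\nu_{|\bar\omega|}(\{\tau\le\bar\tau\})$. Since $\bar\tau\ge0$, the conditional $\nu_\rho$-probability of $\{\tau>\bar\tau\}$ given $|\tau|=t$ is
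$$\mathbf 1_{\{t>\bar\tau\}}\frac{W(t)}{W(t)+W(-t)} .$$
It is independent of $\rho$ and non-decreasing in $t$, while $d\nu_\rho/d\nu_1$ is a non-increasing function of $|\tau|$. Chebyshev's inequality for monotone functions gives $\nu_\rho(\{\tau>\bar\tau\})\le\nu_1(\{\tau>\bar\tau\})$. Hence $r(\mu)\ge\nu_1(\{\tau\le\bar\tau\})$.

Under $\tau=\cot s$, the measure $\nu_1$ becomes a measure $f\,ds$ as in Step~1, with $\cot R=h(\bar\omega)$ and $\cot s_0=Q^*(\bar\omega)$. Write $\bar\tau=\cot\bar s$. Then $\bar s\le\pi/2$, $\bar s<s_0$, and
$$r(\mu)\ge\int_{\bar s}^Rf=c+\int_{\bar s}^{s_0}f .$$
If $\int_0^{\bar s}f<c$, then $r(\mu)\ge1-c\ge c+1/9$, and \eqref{elem} holds. Otherwise $R\le k\bar s/c$, and unimodality gives $f\ge c/R\ge c^2/(k\bar s)$ on $[\bar s,s_0]$. By \eqref{Jensen},
$$s_0-\bar s\ge\int_{\bar\tau-\kappa_0\alpha}^{\bar\tau}\frac{d\tau}{1+\tau^2}\ge\frac{\kappa_0\alpha}2\sin^2\bar s\ge\frac{\kappa_0}\pi\alpha^2\bar s .$$
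Here we used $\sin\bar s\ge2\bar s/\pi$ and $\sin\bar s=\alpha\,(\alpha^2+(\E\cos s)^2)^{-1/2}\ge\alpha$. Thus $r(\mu)\ge c+\kappa\alpha^2$.

It remains to bound $\alpha$ from below. Let $\delta=\diam K_\mu$. Some point of $K_\mu$ is at distance $\delta/2$ from $q$. So there is a unit vector $w\perp q$ for which the maximum $M$ of $|\langle x,w\rangle|$ on $C\cap B_2^n$ is at least $\sin(\delta/2)\ge\delta/\pi$. Let the maximum be attained at $x_0$. The set $\frac34x_0+\frac14(C\cap B_2^n)$ has measure at least $4^{-n}|\mu|$, and $|\langle x,w\rangle|\ge M/2$ on it. Therefore $\alpha\ge4^{-n}\delta/(2\pi)$, which proves \eqref{elem}.

\medskip

{\bf Step 4.} The passage from elementary to balanced measures is made by the following lemma.

\begin{lemma}\label{Loc}
Let $\beta$ be a number such that $r(\mu)\ge\beta$ for all balanced $\mu$. Let $\mu_0$ be balanced, and let $\psi$ be continuous on $B_2^n$. If the inequality
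$$\int\psi\,d\mu\le S^+(\mu)-\beta S(\mu)$$
holds for all elementary $\mu$ whose support lies in that of $\mu_0$, then it holds for $\mu_0$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of balanced measures whose support lies in that of $\mu_0$, and let $\mathcal B_1=\{\mu\in\mathcal B:f_\mu(0)=1\}$. Put $J(\mu)=\int\psi\,d\mu-S^+(\mu)+\beta S(\mu)$, and suppose that $\sup_{\mathcal B_1}J>0$. We will find an elementary measure at which the supremum is attained, which is a contradiction.

For each $\eta>0$, the set $\{\mu\in\mathcal B_1:|\mu|\ge\eta\}$ is weakly compact and $J$ is continuous on it. To see this, take a sequence $\mu_i$ in this set. By \eqref{fbound}, the bodies $L_{\mu_i}$ are uniformly bounded, and their volumes are at least $\eta$. Along a subsequence, $\mu_i$ converges weakly to a conical measure $\mu$, and $L_{\mu_i}$ converges in the Hausdorff metric to a convex body $L$ with centroid at the origin. The body $L$ is invariant under the orthogonal maps of $Z$, and Lebesgue measure on $L$ has the same image under $\Pi$ as $\mu$. Hence $\mu$ is balanced and $L=L_\mu$. Sections through an interior point converge, so $f_{\mu_i}(0)$, $S(\mu_i)$ and $S^+(\mu_i)$ tend to the corresponding values for $\mu$.

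The assumption on $\beta$ gives $J(\mu)\le\|\psi\|_\infty|\mu|$. So the maximizers of $J$ on $\mathcal B_1$ form a non-empty compact set. Choose among them a measure $\mu$ that maximizes the strictly convex functional $\sum_i2^{-i}(\int\varphi_i\,d\mu)^2$, where $(\varphi_i)$ is dense in the unit ball of the space of continuous functions on $B_2^n$.

If $\mu=\mu_1+\mu_2$ with $\mu_1,\mu_2\in\mathcal B$, then $\mu_1$ and $\mu_2$ are proportional to $\mu$. Indeed, $f_\mu=f_{\mu_1}+f_{\mu_2}$ off the boundaries of the three supports, and in particular at the origin and almost everywhere on $\R u$. So $J(\mu)=J(\mu_1)+J(\mu_2)$, and $\mu$ is a convex combination of the measures $\mu_i/f_{\mu_i}(0)\in\mathcal B_1$. Both of them maximize $J$, and they coincide by strict convexity.

Suppose that $\dim F>m+2$. Then $\dim(F\cap Z)\ge2$, and we can take a non-zero $v\in F\cap Z$ orthogonal to $z$. The function
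$$y\mapsto\int\langle x,v+y\rangle_+\,d\mu(x),\qquad y\in X,$$
is differentiable, because $\langle\cdot,v+y\rangle$ is never identically zero on $F$. It tends to infinity with $|y|$, because $f_\mu>0$ near the origin. At a minimum point $y$,
$$\int_{\{\langle x,v+y\rangle\ge0\}}\Pi x\,d\mu(x)=0 .$$
The hyperplane $(v+y)^\perp$ passes through $z$. It therefore cuts $\mu$ into two non-proportional members of $\mathcal B$, which is impossible. Thus $\dim F=m+2$. If $k=1$, this shows that $\mu$ is elementary.

Let $k\ge2$, and let $g^{k-1}$ be the density of $\mu$. Choose $v\in\R z$ with $\langle z,v\rangle=g(z)/2$. The function
$$y\mapsto\int_{C\cap B_2^n}\int_0^{\langle x,v+y\rangle_+}\min(g(x),t)^{k-1}\,dt\,dx,\qquad y\in X,$$
is again differentiable and tends to infinity with $|y|$. Let $y$ be a minimum point, and put $\ell=\langle\cdot,v+y\rangle$. Write $\mu=\mu_1+\mu_2$, where the summands have densities
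$$\min(g,\ell_+)^{k-1}\qquad\text{and}\qquad\big(g^{k-1}-\ell_+^{k-1}\big)_+ .$$
The vanishing of the gradient at $y$ means that $\int\Pi x\,d\mu_1=0$. Both densities are homogeneous of degree $k-1$ and positive near $z$. Their $(k-1)$-st roots are concave on their supports; for the second one, this follows from the convexity of the set
$$\big\{(x,t):\ t>0,\ (t^{k-1}+\ell_+(x)^{k-1})^{\frac1{k-1}}\le g(x)\big\}.$$
Hence $\mu_1,\mu_2\in\mathcal B$, and $\mu_1$ is proportional to $\mu$. Comparing the values at $z$, we get $\min(g,\ell_+)=g/2$. So $g=2\ell$, and $\mu$ is elementary.
\end{proof}

{\bf Step 5.} Let $\beta$ be the infimum of $r$ over all balanced measures, and suppose that $\beta<c$. Fix a balanced $\mu_0$. If $\mu$ is elementary and its support lies in that of $\mu_0$, then $p(\mu)\le p(\mu_0)$. By \eqref{compare} and \eqref{elem},
$$\frac{c-\beta}{p(\mu_0)}|\mu|\le(c-\beta)S(\mu)\le S^+(\mu)-\beta S(\mu).$$
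Apply Lemma~\ref{Loc} with the constant function $\psi=(c-\beta)/p(\mu_0)$, and use \eqref{compare} again:
$$r(\mu_0)-\beta\ge\frac{(c-\beta)|\mu_0|}{p(\mu_0)S(\mu_0)}\ge(c-\beta)\binom nm^{-1}.$$
As $\mu_0$ was arbitrary, this contradicts the definition of $\beta$. Hence $r(\mu)\ge c$ for every balanced $\mu$.

\medskip

{\bf Step 6.} Let $K$ be as in the theorem, with sector $\mathcal C$, and put $\varepsilon=r(\mu_K)-c\ge0$. Let $\ell$ be a linear function that vanishes on $Z$ and satisfies $|\ell|\le1$ on $\mathcal C$, and let $\varphi$ be $1$-Lipschitz on $\R^n$. We claim that the mean $\eta$ of $\ell\varphi$ over $\mathcal C$ satisfies
\begin{equation}\label{Lip}
\kappa\eta^2\le\varepsilon .
\end{equation}
Let $\mu$ be an elementary measure supported in $\mathcal C$, and fix $\xi\in K_\mu$. The product form of $\mu$ in polar coordinates gives $\int\ell(x)\varphi(|x|\xi)\,d\mu=0$. Therefore $|\int\ell\varphi\,d\mu|\le|\mu|\diam K_\mu$. By \eqref{compare} and \eqref{elem},
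$$\int(2\eta\ell\varphi-\eta^2)\,d\mu\le(\diam K_\mu)^2|\mu|\le\frac{p(\mu_K)}\kappa\big(S^+(\mu)-cS(\mu)\big).$$
By Step~5, Lemma~\ref{Loc} applies with $\beta=c$. It gives $\kappa\eta^2|\mu_K|\le\varepsilon\,p(\mu_K)S(\mu_K)$, and \eqref{Lip} follows from \eqref{compare}.

Suppose now that no $\kappa_n$ works. Then, for some $k$, there are bodies $K_i$ with diameters $\delta_i$ and deficits $\varepsilon_i=r(\mu_{K_i})-c$ such that $\varepsilon_i/\delta_i^2\to0$. After rotations, $E$, $u$ and $\theta$ do not depend on $i$. Let $\mathcal C_i$ be the sectors.

By John's theorem, there are invertible linear maps $T_i$ such that $L_i=T_i^{-1}\mathcal C_i$ contains a ball of radius $1$ and has diameter at most $2n$. Composing $T_i$ on the right with an orthogonal map, we arrange that it preserves $Z$, $E$ and $E\cap u^+$. Since $0\in L_i$, we may assume that $L_i$ converges to a convex body $L$. The centroid of $L$ lies in $Z$, so $Z$ meets the interior of $L$, and
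\begin{equation}\label{limit}
\frac{\vol_{k+1}(L\cap E\cap u^+)}{\vol_{k+1}(L\cap E)}=\lim_{i\to\infty}r(\mu_{K_i})=c .
\end{equation}

Let $A_i$ be the linear map that fixes $\theta$ and multiplies $\theta^\perp$ by $\pi/\delta_i\ge1$. The set $A_i\mathcal C_i$ lies in $4B_2^n$ and contains $\theta$. It also contains a point at distance at least $1$ from $\R\theta$, because $K_i$ has a point at distance $\delta_i/2$ from $\theta$. The maps $U_i=A_iT_i$ send $L_i$ onto $A_i\mathcal C_i$. They are therefore bounded, and we may assume that they converge to a map $U$ of rank $j\ge2$.

Take any linear $\ell$ vanishing on $Z$ and any Lipschitz $\varphi$. Apply \eqref{Lip} to suitable multiples of $\ell\circ T_i^{-1}$ and $\varphi\circ A_i$. It shows that the mean of $\ell(x)\varphi(U_ix)$ over $L_i$ is $O(\sqrt{\varepsilon_i}/\delta_i)$. In the limit,
$$\int_L\ell(x)\varphi(Ux)\,dx=0 .$$
Thus, for almost every $w$ in the $j$-dimensional body $UL$, the $(n-j)$-dimensional body $L_w=L\cap U^{-1}(w)$ has its centroid in $Z$. In particular, $U(Z)=U(\R^n)$, and $j\le k$. The affine space $E\cap U^{-1}(w)$ then has dimension $k'=k+1-j$, where $1\le k'<k$. In this space, $Z\cap U^{-1}(w)$ is a hyperplane through the centroid of $L_w$. The Euclidean inequality \eqref{MSZ} gives
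$$\frac{\vol_{k'}(L_w\cap E\cap u^+)}{\vol_{k'}(L_w\cap E)}\ge\Big(\frac{k'}{k'+m+1}\Big)^{k'}>\Big(\frac k{k+m+1}\Big)^k=c .$$
Integration over $w$ contradicts \eqref{limit}. This proves the inequality of Theorem~\ref{Main}.

\medskip

{\bf Step 7.} Let $T\subset\theta^\perp$ be a regular simplex with vertices $v_1,\dots,v_n$ and center at the origin. Put
$$v=\frac{v_{k+1}+\dots+v_n}{n-k},\qquad u=\frac v{|v|},\qquad E=\mathrm{span}\{\theta,v_1,\dots,v_k\}.$$
Then $T\cap E$ is the simplex with vertices $v,v_1,\dots,v_k$. The set $T\cap E\cap u^+$ is its image under the homothety with center $v$ and ratio $k/n$. Let $K_t$ be the body with gnomonic image $tT$. By symmetry, its centroid is $\theta$. As $t\to0$, the diameter of $K_t$ is of order $t$, and the density of $\sigma_k$ on $tT\cap E$ is $1+O(t^2)$. Hence
$$r(\mu_{K_t})=(k/n)^k+O\big((\diam K_t)^2\big),$$
which proves both optimality statements. \qed

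\begin{remark}\label{Proj}
For $k\le n-2$, no positive lower bound holds if $K\cap E$ is replaced by the nearest-point projection of $K$ onto $\S^{n-1}\cap E$. In the gnomonic image at $\theta$, this projection is the orthogonal one. Fix $R<\pi$ close to $\pi$. Let $K$ consist of the points $x\in\S^{n-1}$ such that $(x_1,x_2)$ has polar angle in $[0,R]$ and $|(x_3,\dots,x_n)|\le tx_2$. As $t\to0$, the normalized measure on $K$ tends to the measure on the arc $[0,R]$ with density proportional to $\sin^{n-2}s$. So the centroid tends to the point with polar angle $s_R$, where
$$\cot s_R=\frac{\sin^{n-1}R}{(n-1)\int_0^R\sin^{n-1}s\,ds}=O\big((\pi-R)^2\big).$$
The gnomonic image tends to a segment $[-\tan s_R,\tan(R-s_R)]\,e$ with $|e|=1$. Since $k\le n-2$, we can choose $E$ and $u$ so that, in the limit, $e$ projects to $(\cot s_R)u$. Put $\eta=\tan(R-s_R)\cot s_R$. For small $t$, the projected image lies in $2B_2^n\cap\{\langle x,u\rangle\le2\eta\}$ and has width at least $1/2$ in the direction $u$. By convexity, the proportion of its measure in $u^+$ is $O(\eta)$, and $\eta\to0$ as $R\to\pi$.
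\end{remark}

\section{Proof of Theorem \ref{Asymp}}

Let $d=n-1$ and $c=(d/n)^d$. Identify $\theta^\perp$ with $\R^d$ so that $\langle x,u\rangle=x_1$.

\medskip

{\bf Step 1.} Consider bodies $K_\varepsilon$ with centroid $\theta$ and gnomonic images $\varepsilon L_\varepsilon$, where $L_\varepsilon$ converges to a convex body $L$ as $\varepsilon\to0$, possibly along a sequence. Let $\E$ and $\Cov$ refer to a uniform random point $x\in L$, and let $f$ be the density of $x_1$. By \eqref{gnom}, the body $L$ has its centroid at the origin, and the first coordinate of the centroid of $L_\varepsilon$ is
$$b_\varepsilon=\tfrac{n+1}2\,\varepsilon^2\,\E(x_1|x|^2)+o(\varepsilon^2).$$
Expand the density $(1+\varepsilon^2|x|^2)^{-n/2}$ of $\sigma$, and move the cutting hyperplane from $x_1=0$ to $x_1=b_\varepsilon$. This gives
\begin{equation}\label{expand}
\frac{\sigma(K_\varepsilon\cap u^+)}{\sigma(K_\varepsilon)}=\frac{\vol_d(L_\varepsilon\cap\{x_1\ge b_\varepsilon\})}{\vol_d(L_\varepsilon)}+\varepsilon^2\Gamma(L)+o(\varepsilon^2),
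\end{equation}
where
$$\Gamma(L)=\tfrac{n+1}2f(0)\,\E(x_1|x|^2)-\tfrac n2\Cov\big(\mathbf 1_{\{x_1\ge0\}},|x|^2\big).$$
By Gr\"unbaum's inequality, the first term on the right of \eqref{expand} is at least $c$.

\medskip

{\bf Step 2.} Suppose that $L$ is a cone of volume $1$ and height $h$, with apex $v\in u^+$ and base parallel to $u^\perp$. Then $x=v+tw$, where $t$ has density $d\,t^{d-1}$ on $[0,1]$, and $v+w$ is uniform on the base and independent of $t$. We have $x_1=h(d/n-t)$ and $f(0)=nc/h$. Therefore
$$\Gamma(L)=2\langle v,\E w\rangle\Lambda_1+\Lambda_2\,\E|w|^2,$$
where
\begin{align*}
\Lambda_j&=-\frac{n(n+1)c}2\Cov(t,t^j)-\frac n2\Cov\big(\mathbf 1_{\{t\le d/n\}},t^j\big)\\
&=\frac{cd}{2(d+j)}\left(n\Big(1-\frac{d^j}{n^j}\Big)-\frac{(n+1)j}{n+j}\right).
\end{align*}
Thus $\Lambda_1=0$ and $\Lambda_2=\frac{c(n-1)(n-2)}{2n(n+1)(n+2)}$. Let $\rho$ be the radius of the $(d-1)$-dimensional ball with the same volume as the base, so that $\vol_{d-1}(B_2^{d-1})\rho^{d-1}h=d$. A centered ball has the least second moment among sets of given volume. Combining this with the inequality of arithmetic and geometric means, we get
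$$\E|w|^2\ge h^2+(d-1)\frac{\rho^2}n\ge d\left(\frac{d^2}{n^{d-1}\vol_{d-1}(B_2^{d-1})^2}\right)^{1/d}.$$
Hence $\Gamma(L)\ge c\gamma_n$, with equality for the right circular cone $L^*$ with $\rho=\sqrt n\,h$.

\medskip

{\bf Step 3.} By symmetry and the implicit function theorem, for small $\varepsilon$ there is $b_\varepsilon$, continuous in $\varepsilon$ and with $b_0=0$, such that $\varepsilon(L^*+b_\varepsilon u)$ satisfies \eqref{gnom}. For the corresponding bodies, the first term on the right of \eqref{expand} equals $c$. Their volumes are $(1+o(1))\varepsilon^d$ and take all small positive values. Therefore
$$\mathcal G_n(V)\le c+(c\gamma_n+o(1))V^{2/d}.$$

For the reverse inequality, take any sequence $V\to0$ and put $\varepsilon=V^{1/d}$. Choose bodies $K_\varepsilon$ of volume $V$ with centroid $\theta$, whose ratios are $\mathcal G_n(V)+o(\varepsilon^2)$. The upper bound and Theorem~\ref{Main} give $\diam K_\varepsilon=O(\varepsilon)$. So the rescaled images $L_\varepsilon$ are uniformly bounded, and their volumes tend to $1$. A subsequence converges to a convex body $L$ of volume $1$, with centroid at the origin, for which Gr\"unbaum's inequality is an equality. Thus $L$ is a cone as in Step~2, and \eqref{expand} yields
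$$\mathcal G_n(V)\ge c+(c\gamma_n+o(1))V^{2/d}$$
along the subsequence. Since the sequence was arbitrary, the theorem follows. \qed

\begin{thebibliography}{FLLMT}

\bibitem[BHLL]{BHLL} B.~Basit, S.~Hoehner, Z.~L\'angi, J.~Ledford, {\it Steiner symmetrization on the sphere}, arXiv:2406.10614.

\bibitem[BHPS]{BHPS} F.~Besau, T.~Hack, P.~Pivovarov, F.~Schuster, {\it Spherical centroid bodies}, Amer. J. Math. {\bf 145} (2023), 515--542.

\bibitem[BF]{BF} T.~Bonnesen, W.~Fenchel, Theory of convex bodies, BCS Associates, Moscow, ID, 1987.

\bibitem[Bo1]{Bo1} C.~Borell, {\it Convex measures on locally convex spaces}, Ark. Mat. {\bf 12} (1974), 239--252.

\bibitem[Bo2]{Bo2} C.~Borell, {\it Convex set functions in $d$-space}, Period. Math. Hungar. {\bf 6} (1975), 111--136.

\bibitem[BOS]{BOS} V.-E.~Brunel, S.~Ohta, J.~Serres, {\it A generalization of Gr\"unbaum's inequality in RCD$(0,N)$-spaces}, J. Funct. Anal. {\bf 290} (2026), 111210.

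\bibitem[FG1]{FG1} M.~Fradelizi, O.~Gu\'edon, {\it The extreme points of subsets of $s$-concave probabilities and a geometric localization theorem}, Discrete Comput. Geom. {\bf 31} (2004), 327--335.

\bibitem[FG2]{FG2} M.~Fradelizi, O.~Gu\'edon, {\it A generalized localization theorem and geometric inequalities for convex bodies}, Adv. Math. {\bf 204} (2006), 509--529.

\bibitem[FLLMT]{FLLMT} M.~Fradelizi, D.~Langharst, J.~Liu, F.~Mar\'in Sola, S.~Tang, {\it Gr\"unbaum's inequality for Gaussian and convex probability measures}, J. Math. Pures Appl. {\bf 213} (2026), 103938.

\bibitem[FMY]{FMY} M.~Fradelizi, M.~Meyer, V.~Yaskin, {\it On the volume of sections of a convex body by cones}, Proc. Amer. Math. Soc. {\bf 145} (2017), 3153--3164.

\bibitem[GM]{GM} M.~Gromov, V.~D.~Milman, {\it Generalization of the spherical isoperimetric inequality to uniformly convex Banach spaces}, Compositio Math. {\bf 62} (1987), 263--282.

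\bibitem[G]{G} B.~Gr\"unbaum, {\it Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. {\bf 10} (1960), 1257--1261.

\bibitem[LS]{LS} L.~Lov\'asz, M.~Simonovits, {\it Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms {\bf 4} (1993), 359--412.

\bibitem[MNRY]{MNRY} M.~Meyer, F.~Nazarov, D.~Ryabogin, V.~Yaskin, {\it Gr\"unbaum-type inequality for log-concave functions}, Bull. Lond. Math. Soc. {\bf 50} (2018), 745--752.

\bibitem[MRTY]{MRTY} S.~Myroshnychenko, D.~Ryabogin, K.~Tatarko, V.~Yaskin, {\it The spherical Gr\"unbaum inequality}, arXiv:2607.16924.

\bibitem[MSZ]{MSZ} S.~Myroshnychenko, M.~Stephen, N.~Zhang, {\it Gr\"unbaum's inequality for sections}, J. Funct. Anal. {\bf 275} (2018), 2516--2537.

\bibitem[RS]{RS} C.~A.~Rogers, G.~C.~Shephard, {\it Convex bodies associated with a given convex body}, J. London Math. Soc. {\bf 33} (1958), 270--281.

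\bibitem[Sp]{Sp} J.~E.~Spingarn, {\it An inequality for sections and projections of a convex set}, Proc. Amer. Math. Soc. {\bf 118} (1993), 1219--1224.

\bibitem[SZ]{SZ} M.~Stephen, N.~Zhang, {\it Gr\"unbaum's inequality for projections}, J. Funct. Anal. {\bf 272} (2017), 2628--2640.

\end{thebibliography}

\end{document}
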